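\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title[The Gromov-Oka property in arbitrary degree]{The Gromov-Oka property for polynomials of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the mappings from a finite open surface to the space of monic polynomials of degree $n$ without multiple zeros that are homotopic to holomorphic mappings for all conformal structures with thick ends. In genus at least two they are exactly the mappings all of whose monodromies have entropy zero. In every genus a single conformal structure decides the question. J\"oricke's criterion by finitely many annuli, known for degree three on a torus with a hole, is extended to all surfaces of positive genus, and to every degree when the genus is large. We show that it fails for degree four on a torus with a hole, and for large degree on every surface with non-abelian fundamental group.
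\end{abstract}

\maketitle

\section{Introduction}

Gromov's Oka principle \cite{G} asks when continuous mappings from Stein manifolds can be deformed to holomorphic ones. It fails when the target is the space $\PP_n$ of monic polynomials of degree $n\geq3$ without multiple zeros, whose fundamental group is the braid group $\B_n$. One obstruction is the conformal module $\mathcal M(\hat b)$ of the conjugacy class of a braid $b$. This is the supremum of the conformal modules of annuli on which $\hat b$ is represented by a holomorphic mapping. By a theorem of J\"oricke \cite{Jo2},
\[
\mathcal M(\hat b)=\frac{\pi}{2}\,\frac1{h(b)},
\]
where $h(b)$ is the entropy of $b$.

Throughout, $X$ is a connected oriented surface of genus $g$ with $m\geq1$ holes. Its fundamental group is free of rank $N=2g+m-1$. We use the terminology of \cite{Jo1}. A conformal structure on $X$ is \emph{of first kind} if all holes are points, and has \emph{only thick ends} if all holes are closed discs. A continuous mapping $f:X\to\PP_n$ has the \emph{Gromov-Oka property} if it is homotopic to a holomorphic mapping for each conformal structure with only thick ends. The braid $f_*(e)$, $e\in\pi_1(X)$, is the monodromy along $e$, and $\hat f_e$ is its conjugacy class.

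The restriction of $f$ to an annulus representing $\hat e$ has the Gromov-Oka property if and only if $h(f_*(e))=0$. Every simple closed curve is the core of annuli of arbitrarily large module for suitable structures \cite[Lemma 3]{Jo1}. Hence
\begin{equation}\label{nec}
\begin{gathered}
\text{if $f$ has the Gromov-Oka property, then $h(f_*(e))=0$}\\
\text{for each $e$ whose class $\hat e$ contains a simple closed curve.}
\end{gathered}
\end{equation}
Theorem 2 of \cite{Jo1} is a converse for $n=3$ and a torus with a hole: five explicit annuli detect the property. For pure $3$-braid monodromy and $g\geq1$, at most $N^3$ annuli do so \cite[Theorem 3]{Jo1}; see also \cite{Jo2}. The case $n=3$ on other surfaces and the case $n\geq4$ are left open in \cite{Jo1}. Problem 2a there asks which mappings $X\to\PP_n$ have the Gromov-Oka property. We treat this problem for all $X$ and $n$.

We regard points of $\PP_n$ as $n$-element subsets of $\C$, and $Y$ always denotes a connected finite unramified covering of $X$. Let $F:Y\to\PP_r$, $r\geq2$, be continuous. Let $Z_j$ be the components of the covering $Z_F=\{(y,c):c\in F(y)\}$ of $Y$, and let $f_j:Z_j\to\PP_{n_j}$ be continuous, with some $n_j\geq2$. The \emph{cable} with \emph{companion} $F$ and \emph{patterns} $f_j$ is the mapping
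\begin{equation}\label{cable}
y\longmapsto\bigcup_{c\in F(y)}\big(c+\varepsilon(y)f_j(y,c)\big),
\end{equation}
where $(y,c)\in Z_j$ and $\varepsilon>0$ is a sufficiently small continuous function. Its homotopy class depends only on the classes of $F$ and the $f_j$. The \emph{iterated cables} of given mappings are the members of the smallest class that contains them and is closed under homotopy and under forming cables.

\begin{defn}
A continuous mapping $f:Y\to\PP_n$ is called
\begin{itemize}
\item \emph{of entropy zero} if $h(f_*(e))=0$ for all $e\in\pi_1(Y)$;
\item \emph{isotrivial} if $f=u^{1/d}E$ for a continuous $u:Y\to\C^*$ and a fixed set $E\in\PP_n$ that is invariant under the $d$-th roots of unity;
\item \emph{universal} if it is homotopic to a holomorphic mapping for the lift to $Y$ of each conformal structure of first kind on $X$.
\end{itemize}
\end{defn}

\begin{thm}\label{main}
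For each $X$ and each $n\geq2$ there is a conformal structure $\omega_n$ on $X$ with only thick ends, such that the following conditions on a continuous mapping $f:X\to\PP_n$ are equivalent.
\begin{enumerate}
\item[(a)] $f$ has the Gromov-Oka property.
\item[(b)] $f$ is homotopic to a holomorphic mapping for $\omega_n$.
\item[(c)] $f$ is an iterated cable of universal mappings.
\end{enumerate}
If $g\geq2$, they are also equivalent to each of the following.
\begin{enumerate}
\item[(d)] $f$ is of entropy zero.
\item[(e)] $f$ is an iterated cable of isotrivial mappings.
\item[(f)] $\mathcal M(\hat f_e)=\infty$ for all words $e$ of length at most $L(n)$ in a given finite set of generators of $\pi_1(X)$. Here $L(n)$ depends only on $n$.
\end{enumerate}
\end{thm}

The hypothesis $g\geq2$ cannot be dropped (Theorem \ref{four}). In genus $0$ and $1$ there are, for given $Y$ and $n$, only finitely many universal mappings besides the isotrivial ones, up to homotopy and multiplication by functions $Y\to\C^*$ (Section \ref{generic}).

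The curves in (f) need not be simple. We turn to embedded annuli. For $n=3$ the following theorem settles the question of \cite{Jo1} on all surfaces of positive genus.

\begin{thm}\label{three}
Let $g\geq1$. There is an explicit set $\mathcal E\subset\pi_1(X)$ of at most $\frac12N(N+1)$ elements, whose conjugacy classes contain simple closed curves, such that the following are equivalent for $f:X\to\PP_3$:
\begin{itemize}
\item $f$ has the Gromov-Oka property;
\item $\mathcal M(\hat f_e)=\infty$ for all $e\in\mathcal E$;
\item $f$ is of entropy zero.
\end{itemize}
For a torus with a hole $\mathcal E=\{e_1,e_2,[e_1,e_2]\}$, and no two annuli suffice.
\end{thm}

For $3$-braids, $\mathcal M=\infty$ is equivalent to the inequality $\mathcal M>\frac\pi2(\log\frac{3+\sqrt5}2)^{-1}$ used in \cite{Jo1}. Theorem 4 of \cite{Jo1}, on torus bundles, extends in the same way.

\begin{cor}\label{bundles}
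Let $g\geq1$. A smooth bundle of tori with one distinguished point over $X$ has the Gromov-Oka property if and only if its restrictions to annuli representing the $\hat e$, $e\in\mathcal E$, have it.
\end{cor}

One might hope for such a criterion for all $X$ and $n$. The next theorem shows that this hope is justified in large genus and false in general.

\begin{thm}\label{annuli}
$(1)$ Let $g\geq(n+1)\,n!\,(n!+1)$. There are finitely many annuli in $X$ such that $f:X\to\PP_n$ has the Gromov-Oka property if and only if its restriction to each of them has it.

$(2)$ In each of the cases
\[
g=0,\ m\geq3,\ n\geq3;\qquad g=1,\ n\geq4;\qquad g\geq2,\ n\geq n_0(X),
\]
there is a mapping $X\to\PP_n$ without the Gromov-Oka property whose restriction to every annulus in $X$ has the property. Here $n_0(X)$ is a constant depending on $X$.
\end{thm}

Problem 4 of \cite{Jo1} asks what happens for degree four on a torus with a hole. For a lattice $\Lambda$ with Weierstrass function $\wp$ and invariants $g_2,g_3$ put
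\begin{equation}\label{W}
W_\Lambda(z)(\zeta)=\zeta^4-6\wp(z)\zeta^2+4\wp'(z)\zeta+g_2-3\wp(z)^2,\quad z\in(\C/\Lambda)\setminus\{0\}.
\end{equation}

\begin{thm}\label{four}
Let $X$ be a torus with a hole. The $W_\Lambda$ define a single homotopy class of mappings $W:X\to\PP_4$, which is universal and is not of entropy zero. A mapping $X\to\PP_4$ has the Gromov-Oka property if and only if it is of entropy zero or is homotopic to $vW$ for a continuous $v:X\to\C^*$.
\end{thm}

Here $vW$ is obtained by multiplying the zeros by $v$.

Several ingredients come from earlier work. Landesman and Poonen \cite{LP} proved, for Diophantine purposes, that every closed curve of genus at least two has a point whose complement has no finite unramified covering with a non-constant morphism to $\C^*$. We need a statement of this kind for any number of punctures and prove it in Section \ref{generic}. Related rigidity theorems for holomorphic mappings between configuration spaces are due to Chen and Salter \cite{CS}. Formula \eqref{W} expresses the classical relation between a quartic, its resolvent cubic and an elliptic curve; compare \cite{HS}. The last case of Theorem \ref{annuli}(2) rests on a theorem of Malestein and Putman \cite{MP}.

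Some questions remain open. The structure $\omega_n$ is obtained non-constructively. For $g\leq1$ we do not list all universal mappings. For $g\geq2$ and $n\geq4$ we do not determine the exact range in which annuli suffice.

\section{Families of polynomials, cables and entropy}

Since $Y$ is homotopy equivalent to a graph, homotopy classes of mappings $Y\to\PP_n$ correspond to conjugacy classes of homomorphisms $\pi_1(Y)\to\B_n$. A \emph{core} of $X$ is a compact, smoothly bounded subsurface $K$ whose complement consists of $m$ annuli. We identify homotopy classes of mappings on $Y$ with those on the part of $Y$ over $K$, or over its interior.

On an open Riemann surface each holomorphic line bundle is trivial, and each continuous mapping to $\C^*$ is homotopic to a holomorphic one \cite{Fo}. In particular, isotrivial mappings are universal, and $vF$ is universal whenever $F$ is.

A \emph{multitwist} is a product of powers of Dehn twists about disjoint simple closed curves in the disc with $n$ distinguished points. The boundary curve is allowed. By Thurston's theory (see \cite{FLP}, \cite{Jo2}), $h(b)=0$ if and only if a positive power of $b$ is a multitwist. We record three consequences.
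\begin{enumerate}
\item[(E1)] Entropy zero is preserved under taking mirror images and under deleting strands from pure braids.
\item[(E2)] A product of commuting braids of entropy zero has entropy zero, because the curves of commuting multitwists can be chosen disjoint.
\item[(E3)] A pure braid of entropy zero with vanishing linking numbers is trivial.
\end{enumerate}
To see (E3), write a power of the braid as a multitwist about pairwise non-isotopic curves, each enclosing at least two points, with non-zero exponents. If there is a curve, take an outermost one. It encloses two points that lie together inside no other curve, and their linking number is its exponent. So the power is trivial, and $\B_n$ is torsion free.

\begin{lemm}\label{entcable}
Let $f$ be a cable and $e\in\pi_1(Y)$. Then $h(f_*(e))=0$ if and only if the monodromy of the companion along $e$, and the monodromies of the patterns along all closed lifts of powers of $e$, have entropy zero.
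\end{lemm}

\pf{Proof} Replacing $e$ by a power, we may assume that $f_*(e)$ is pure. The braids in question then arise from $f_*(e)$ by deleting strands, so (E1) gives one implication. Conversely, after taking a further power they are multitwists. Then $f_*(e)$ is a multitwist about their curves and the circles around the clusters in \eqref{cable}.\epf

\begin{lemm}\label{suff}
An iterated cable $f:X\to\PP_n$ of universal mappings has the Gromov-Oka property.
\end{lemm}

\pf{Proof} A structure with only thick ends identifies $X$ with the interior of a core of a surface of first kind: put one puncture into each hole. So fix a structure of first kind and a core $K$. We show that every iterated cable of universal mappings, on any $Y$, has a holomorphic representative near the part of $Y$ over $K$.

This is clear for universal mappings. For a cable, use induction and first make the companion $F$ holomorphic. The homotopy identifies the old and the new covering $Z_F$, and $c$ becomes a holomorphic function on $Z_F$. Next make the patterns holomorphic. By compactness we may take $\varepsilon$ constant in \eqref{cable}, which is then holomorphic.\epf

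\begin{lemm}\label{def}
In any genus, conditions {\rm(d), (e), (f)} of Theorem \ref{main} are equivalent for a suitable $L(n)$, and they imply the Gromov-Oka property.
\end{lemm}

\pf{Proof} We first show, by induction on $n$, that each $f:Y\to\PP_n$ is an iterated cable of mappings that either are isotrivial or have a pseudo-Anosov monodromy. For $n\leq2$, subtracting the mean of the zeros makes $f$ isotrivial. For $n\geq3$ let $\Gamma$ be the image of $f_*$ in $\B_n$ modulo its center, which is the mapping class group of $\C$ with $n$ distinguished points. By Ivanov's theorem \cite{I}, $\Gamma$ contains a pseudo-Anosov element, or is finite, or preserves a non-empty system of disjoint essential curves.

If $\Gamma$ is finite, it is realized by conformal automorphisms \cite{Ke}. So, up to conjugation, it consists of rotations of a set $E$ with mean zero, whose full rotation group has order $d$, say. The preimage of that group in $\B_n$ is generated by the loop $e^{2\pi is/d}E$, $0\leq s\leq1$. Hence $f$ is homotopic to some $u^{1/d}E$.

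If $\Gamma$ preserves a system of curves, keep the outermost ones and conjugate them to small round circles. A braid preserving these circles consists of a tubular braid and of interior braids in the tubes \cite{GW}. Applying this to free generators of $\pi_1(Y)$ represents $f$, up to homotopy, as a cable. Its companion and patterns have degree less than $n$, and the induction goes through.

Isotrivial mappings have periodic monodromies. So Lemma \ref{entcable} shows that (d) and (e) are equivalent, and Lemma \ref{suff} that they imply the Gromov-Oka property. Clearly (d) implies (f).

Suppose that (d) fails. Then one constituent of $f$ has a pseudo-Anosov monodromy. The subgroup $\pi'\subset\pi_1(X)$ on which $f_*$ is pure has index at most $n!$, so it is generated by words of length less than $2\,n!$. Its loops lift to closed curves in the domain of the constituent. By Mangahas \cite[Theorem 1.1]{Ma}, a finitely generated subgroup of a mapping class group that contains a pseudo-Anosov element contains one whose word length is bounded in terms of the surface alone. Apply this to the image of $\pi'$ under the monodromy of the constituent. By Lemma \ref{entcable} we obtain a word $e$ with $h(f_*(e))>0$, whose length is bounded in terms of $n$.\epf

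\section{Holomorphic families over a generic punctured surface}\label{generic}

For $F:Y\to\PP_r$ let $Y'\to Y$ be the smallest regular covering on which the zeros $z_1,\dots,z_r$ are single valued. Its group $G$ of covering transformations permutes them: $z_i\circ\gamma=z_{\gamma(i)}$. We call the functions
\[
\frac{z_i-z_j}{z_i-z_l}:\ Y'\to\C\setminus\{0,1\},\qquad i,j,l\text{ distinct},
\]
the \emph{ratios} of $F$. If all ratios are constant, then $F$ becomes isotrivial after subtracting the mean of the zeros.

\begin{prop}\label{gen}
There is a conformal structure of first kind on $X$ for which every holomorphic mapping $F:Y\to\PP_r$, for every $Y$ and $r$, is universal. If $g\geq2$, all ratios of every such $F$ are constant.
\end{prop}

\pf{Proof} Let $\T$ be the Teichm\"uller space of structures of first kind on $X$. If $\T$ is a point there is nothing to prove. Otherwise $\T$ is a contractible complex manifold with a universal family. Each finite covering $Y'$ of $X$ gives a holomorphic family $\mathcal Y'\to\T$ of punctured surfaces $Y'_t$, topologically a product. Filling in the punctures gives a family of closed surfaces $\overline{Y'_t}$ with disjoint sections.

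\smallskip\noindent
\emph{Step 1. Persistent functions.} By Picard's theorem a non-constant holomorphic function $Y'_t\to\C\setminus\{0,1\}$ is meromorphic on $\overline{Y'_t}$. The divisors $D_0,D_1,D_\infty$ of its values $0,1,\infty$ are disjoint, have equal degree and are supported on the punctures. They determine the function.

Fix such a triple of divisors. By Grauert's semicontinuity theorem \cite{GR}, the set of $t$ for which $D_0-D_\infty$ is principal is analytic. Suppose it is all of $\T$. Then, by Grauert's base change theorem, the function $u_t$ with divisor $D_0-D_\infty$ and value $1$ at a chosen point of $D_1$ depends holomorphically on $t$. The condition that $u_t-1$ vanish on $D_1$, with multiplicities, is again analytic in $t$.

So there are two possibilities. Either the triple is realized only for $t$ in a proper analytic subset of $\T$, or it is realized for all $t$ by one holomorphic function $u:\mathcal Y'\to\C\setminus\{0,1\}$, meromorphic on the closed family. In the second case we call $u$ \emph{persistent}.

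Let $R(Y')$ be the ring generated over $\Z$ by the persistent functions on $\mathcal Y'$. It is countable and invariant under covering transformations. Persistent functions are units in it, since $1/u$ is persistent with $u$. A non-zero element of $R(Y')$ vanishes identically on $Y'_t$ only for $t$ in a closed nowhere dense set. There are countably many coverings and triples. By Baire's theorem there is $t_0\in\T$ such that for all $Y'$:
\begin{enumerate}
\item[(i)] each non-constant holomorphic function $Y'_{t_0}\to\C\setminus\{0,1\}$ is the restriction of a persistent function;
\item[(ii)] restriction to $Y'_{t_0}$ is injective on $R(Y')$.
\end{enumerate}

\smallskip\noindent
\emph{Step 2. Universality.} Let $F:Y_{t_0}\to\PP_r$ be holomorphic. We may assume that its zeros have mean zero and that it has a non-constant ratio. By (i), non-constant ratios are restrictions of units of $R=R(Y')$. So are the constant ones. Indeed, if $(z_i-z_j)/(z_i-z_l)$ is constant, then some $(z_i-z_s)/(z_i-z_l)$ is non-constant. Hence so is $(z_i-z_s)/(z_i-z_j)$, and
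\begin{equation}\label{quot}
\frac{z_i-z_j}{z_i-z_l}=\frac{z_i-z_s}{z_i-z_l}\Big/\frac{z_i-z_s}{z_i-z_j}\,.
\end{equation}

By (ii), the functions $(z_i-z_1)/(z_2-z_1)$ are restrictions of unique elements $w_i\in R$. Up to sign, their differences are products of ratios. So the $w_i-w_j$, $i\neq j$, are units of $R$ and vanish nowhere on $\mathcal Y'$. Put $\chi_\gamma=w_{\gamma(2)}-w_{\gamma(1)}$ for $\gamma\in G$. The identities
\[
w_{\gamma(i)}=w_{\gamma(1)}+\chi_\gamma\cdot(w_i\circ\gamma)
\]
hold on $Y'_{t_0}$, hence on $\mathcal Y'$ by (ii). The $\chi_\gamma$ form a cocycle. It defines a holomorphic line bundle on $\mathcal Y=\mathcal Y'/G$, whose sections are the functions $\lambda$ with $\lambda\circ\gamma=\chi_\gamma\lambda$. For a nowhere vanishing section $\lambda$, the set
\[
\Big\{\lambda\cdot\Big(w_i-\frac1r\sum_jw_j\Big):\ i=1,\dots,r\Big\}
\]
is $G$-invariant and defines a mapping to $\PP_r$. On $Y_{t_0}$ the section $z_2-z_1$ gives $F$. Since $\mathcal Y$ is homeomorphic to $Y\times\T$, this section extends to a continuous nowhere vanishing section on $\mathcal Y$. On each open Riemann surface $Y_t$ the extension is homotopic, through nowhere vanishing sections, to a holomorphic one. Hence $F$ is universal.

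\smallskip\noindent
\emph{Step 3. For $g\geq2$ there are no persistent functions.} Suppose $u$ is one. It has a zero at a puncture of $Y'$, lying over some hole of $X$. Choose a structure of first kind on $X$, with closed surface $C$, in which this hole is a point $p$ that is not a Weierstrass point of $C$. Let $z$ be a coordinate centered at $p$. Move the puncture $p$ to $z=s$, with $s$ in a small disc $\mathbb D$, keeping $C$ and the other punctures fixed. This defines a holomorphic mapping $\mathbb D\to\T$. The induced family of closed surfaces is a branched covering of $\mathbb D\times C$, and $u$ is a meromorphic function on it.

Let $V$ be the lift of the vector field $\partial/\partial s$ from $\mathbb D\times C$, and put $\psi=(Vu/u)|_{s=0}$. This function is holomorphic on $Y'$. Near a puncture $q$ of $Y'$ with ramification index $k_q$ there are coordinates $(s,\xi)$ in which $u=\xi^{a_q}\phi(s,\xi)$, with $a_q\in\Z$ and $\phi$ holomorphic and non-zero.

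If $q$ lies over a fixed puncture, we may take $V=\partial_s$, so $\psi$ is holomorphic at $q$. If $q$ lies over $p$, we may take $z-s=\xi^{k_q}$. Then
\[
V=\partial_s-\frac{1}{k_q}\,\xi^{1-k_q}\partial_\xi,\qquad
\psi=-\frac{a_q}{k_q}\,\xi^{-k_q}+O(|\xi|^{1-k_q}).
\]
Let $\Psi$ be the function on $C$ obtained by summing $\psi^2$ over the fibers. It is holomorphic off $p$, and near $p$
\[
\Psi(z)=\Big(\sum_{q\text{ over }p}\frac{a_q^2}{k_q}\Big)z^{-2}+o(|z|^{-2}).
\]
The coefficient is positive. So the only pole of $\Psi$ is a double pole at $p$. Since $g\geq2$, this makes $p$ a Weierstrass point, a contradiction. By (i), all ratios on $Y'_{t_0}$ are constant.\epf

We can now verify the finiteness statement of the introduction. By the Riemann-Hurwitz formula, the degree of a non-constant holomorphic function $Y'_{t_0}\to\C\setminus\{0,1\}$ is at most $|\chi(Y')|$. So there are only finitely many such functions. By \eqref{quot}, for given $Y$ and $r$ there are only finitely many systems of ratios that are not all constant. Together with the action of $G$, the ratios determine $F$ up to translation and multiplication by a function $Y\to\C^*$.

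\section{Limits of holomorphic families}

Let $X$ carry a structure of first kind, and let $K_1\subset K_2\subset\dots$ be cores whose interiors exhaust $X$. For a covering $Y$ we denote by $Y_k$ its part over the interior of $K_k$.

\begin{lemm}\label{limit}
Let $f_k:Y_k\to\PP_n$, $n\geq2$, be holomorphic. There are a subsequence, a holomorphic mapping $F:Y\to\PP_r$ with $2\leq r\leq n$, and holomorphic functions $v_k:Y_k\to\C^*$, such that one of the following holds for all large $k$.
\begin{itemize}
\item $r=n$, and $f_k$ is homotopic to $v_kF$.
\item $r<n$, and $f_k$ is homotopic to a cable with companion $v_kF$, whose patterns are holomorphic on $(Z_j)_k$. Here the $Z_j$ are the components of $Z_F$.
\end{itemize}
\end{lemm}

\pf{Proof} We pass to subsequences without further notice. We may assume that the zeros of $f_k$ have mean zero and that all $f_k$ have the same permutation monodromy. Then the zeros $z_i^k$ live on $Y'_k$ for a fixed covering $Y'\to Y$ with group $G$, and $G$ permutes them independently of $k$.

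We may also assume that $d_k=z_2^k-z_1^k$ has the largest modulus among all differences of zeros at a fixed base point. The functions $(z_i^k-z_1^k)/d_k$, $i\geq3$, omit $0$ and $1$ and are bounded at the base point. By Montel's theorem they converge locally uniformly to holomorphic functions on $Y'$. Hence the $z_i^k/d_k$ converge, and so does $(d_k\circ\gamma)/d_k$ for each $\gamma\in G$. The latter limit has no zeros, because the reciprocals $\big((d_k\circ\gamma^{-1})/d_k\big)\circ\gamma$ converge as well.

The product $P_k=\prod_{\gamma\in G}d_k\circ\gamma$ is a function $Y_k\to\C^*$. We may assume that its class in $H^1(Y;\Z)$ is independent of $k$ modulo $q=|G|$. Choose a holomorphic $U:Y\to\C^*$ whose class agrees with it modulo $q$. Then $P_k/U=v_k^q$ for holomorphic $v_k:Y_k\to\C^*$. The functions
\[
(d_k/v_k)^q=U\prod_{\gamma\in G}\frac{d_k}{d_k\circ\gamma}
\]
converge to a function without zeros, and so we may assume that the $d_k/v_k$ do. Thus $z_i^k/v_k\to z_i$ locally uniformly, where $z_i\circ\gamma=z_{\gamma(i)}$ and $z_1\neq z_2$.

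By Hurwitz's theorem each $z_i-z_j$ vanishes identically or nowhere. So the distinct values among the $z_i$ define a holomorphic mapping $F:Y\to\PP_r$ with $r\geq2$. If $r=n$, then $f_k/v_k$ is homotopic to $F$ for large $k$, by uniform convergence over a fixed core. If $r<n$, define for $(y,c)\in(Z_j)_k$ and any $y'\in Y'$ over $y$
\[
f_{k,j}(y,c)=\{z_i^k(y')/v_k(y)-c:\ z_i(y')=c\}.
\]
These mappings are well defined and holomorphic, and $f_k/v_k=\bigcup_c(c+f_{k,j})$. Over a fixed core they tend uniformly to zero. So for large $k$ the mapping $f_k/v_k$ is there a cable with companion $F$. Multiplying by $v_k$ gives the assertion, with patterns $v_kf_{k,j}$.\epf

\pf{Proof of Theorem \ref{main}} Give $X$ the structure of Proposition \ref{gen}. We claim that for each $Y$ and $n$ there is $k$ such that every holomorphic mapping $Y_k\to\PP_n$ is an iterated cable of universal mappings. By restriction the same then holds for all larger $k$.

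We use induction on $n$, for all $Y$ simultaneously. The case $n=1$ is trivial. If the claim fails for $Y$ and $n$, take a counterexample $f_k$ for each $k$ and apply Lemma \ref{limit}. By Proposition \ref{gen}, $F$ is universal, and hence so is $v_kF$. The patterns have degree less than $n$ and live on the fixed coverings $Z_j$. By induction they are iterated cables of universal mappings for large $k$. Then so is $f_k$, a contradiction.

Apply the claim to $Y=X$, and let $\omega_n$ be the structure of the interior of $K_k$. Then (b) implies (c). Lemma \ref{suff} shows that (c) implies (a), and (a) implies (b) by definition. If $g\geq2$, Proposition \ref{gen} shows that the universal mappings are exactly those homotopic to isotrivial ones. So (c) is equivalent to (e), and Lemma \ref{def} completes the proof.\epf

\section{Annuli that detect the Gromov-Oka property}

Let $\vartheta:\B_3\to{\rm SL}(2,\Z)$ be the standard epimorphism,
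\[
\vartheta(\sigma_1)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\vartheta(\sigma_2)=\begin{pmatrix}1&0\\-1&1\end{pmatrix},
\]
and let $\Delta=\sigma_1\sigma_2\sigma_1$, so that $\vartheta(\Delta^2)=-I$. A $3$-braid $b$ has entropy zero if and only if $|{\rm tr}\,\vartheta(b)|\leq2$. In this case it is conjugate to a power of $\sigma_1\sigma_2$, to a power of $\Delta$, or to some $\sigma_1^k\Delta^{2\ell}$ \cite[Lemma 8]{Jo1}. The following lemma answers Problem 3 of \cite{Jo1} in the negative, under a weaker hypothesis.

\begin{lemm}\label{comm}
If $b_1,b_2\in\B_3$ and $h(b_1)=h([b_1,b_2])=0$, then $[b_1,b_2]=1$.
\end{lemm}

\pf{Proof} The commutator has exponent sum zero, so it is conjugate to $\sigma_1^{-6\ell}\Delta^{2\ell}$. Suppose $\ell\neq0$. Put $A=\vartheta(b_1)$ and $B=\vartheta(b_2)$. Then $[A,B]\neq\pm I$, and its trace is $2(-1)^\ell$. Let $x,y,z$ be the traces of $A,B,AB$. Fricke's identity reads
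\[
{\rm tr}\,[A,B]+2=x^2+(y^2+z^2-xyz),
\]
and the bracket is non-negative since $|x|\leq2$.

If $\ell$ is odd, we get $x=y=z=0$. Then $A^2=B^2=(AB)^2=-I$, whence $[A,B]=-I$, a contradiction. If $\ell$ is even, the trace of $[A,B]$ is $2$, so $A$ and $B$ have a common eigenline. It is the fixed line of the non-trivial unipotent matrix $[A,B]$, hence rational. So $A$ and $B$ are simultaneously triangular over $\Z$. Then they commute, again a contradiction.\epf

A \emph{handle} is an embedded torus with one boundary component. A \emph{handle pair} is a pair $(a,b)$ of elements of $\pi_1(X)$ represented by simple loops that cross exactly once, with the crossing point joined to the base point by a path. The commutator $[a,b]$ is represented by the boundary of a handle, which is a simple closed curve. Let $g\geq1$, and let $e_1,\dots,e_N$ be standard generators, with $(e_{2i-1},e_{2i})$, $i\leq g$, corresponding to the handles. Put $\Pi=\langle e_1,e_2\rangle$.

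\begin{lemm}\label{pairs}
There are handle pairs $(a_{ij},b_{ij})$, $1\leq i<j\leq N$, with $(a_{12},b_{12})=(e_1,e_2)$, such that
\begin{itemize}
\item $a_{ij}$ is conjugate to $e_i$ in $\Pi$ if $i\leq2$, and $a_{ij}\in\Pi e_i\Pi$ if $i\geq3$;
\item $b_{ij}\in\Pi e_j\Pi$ if $j\geq3$.
\end{itemize}
Put $c_{ij}=[a_{ij},b_{ij}]$. If a homomorphism $\rho$ on $\pi_1(X)$ kills the $c_{ij}$ with $i\leq2$, then $\rho(\Pi)$ is central in its image. If $\rho$ kills all $c_{ij}$, its image is abelian.
\end{lemm}

\pf{Proof} Let $H$ be the first handle, enlarged to contain the base point. The loops $e_3,\dots,e_N$ meet the complement of $H$ in disjoint arcs. For $i\leq2<j$, close up the arc of $e_j$ by a simple arc in $H$ that crosses the curve $e_i$ once.

For $3\leq i<j$ we need two simple arcs in $H$, with prescribed endpoints, that cross once. If the endpoints alternate on $\partial H$, take arcs in a collar of $\partial H$. Otherwise take two disjoint non-parallel essential arcs in $H$. Their endpoints alternate, and we interchange two adjacent endpoints by introducing one crossing. In all cases join the crossing point to the base point inside $H$. This gives the pairs.

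If $\rho(c_{12})=1$, then $\rho(\Pi)$ is abelian. For $i\leq2<j$ the relation $\rho(c_{ij})=1$ then says that $\rho(e_i)$ commutes with $\rho(e_j)$. Once $\rho(\Pi)$ is central, $\rho(c_{ij})=[\rho(e_i),\rho(e_j)]$ for all $i<j$.\epf

\pf{Proof of Theorem \ref{three}} Let $\mathcal E$ consist of the $e_i$ and the $c_{ij}$. By \eqref{nec} and Lemma \ref{def}, it suffices to show that $f$ is of entropy zero when $h(f_*(e))=0$ for all $e\in\mathcal E$.

For $i\leq2$, Lemma \ref{comm} gives $f_*(c_{ij})=1$. So $f_*(\Pi)$ is central in the image. By (E2), all $f_*(a_{ij})$ now have entropy zero, and Lemma \ref{comm} gives $f_*(c_{ij})=1$ for all $i<j$. Thus the image of $f_*$ is abelian and is generated by braids of entropy zero. By (E2), $f$ is of entropy zero.

Now take any two simple closed curves on a torus with a hole. We construct a homomorphism $\rho$ to $\B_3$ that has entropy zero on both curves but not everywhere. If one of them separates, an epimorphism $\lambda:\pi_1(X)\to\Z$ kills both, and we take $\rho=(\sigma_1\sigma_2^{-1})^\lambda$.

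Otherwise there is $\lambda:\pi_1(X)\to\Z/2$ that is non-zero on both. Choose a basis $a,b$ with $\lambda(a)=\lambda(b)=1$, and put $\rho(a)=\Delta$, $\rho(b)=\sigma_1\Delta\sigma_1^{-1}$. Modulo the center these are involutions. So every word of odd length is mapped to a periodic braid. But ${\rm tr}\,\vartheta(\rho(ab))=-3$.\epf

\pf{Proof of Corollary \ref{bundles}} Necessity follows as in \eqref{nec}. Such bundles are classified up to isotopy by their monodromy $\pi_1(X)\to{\rm SL}(2,\Z)$ \cite[Section 5]{Jo1}, which lifts to $\B_3$. So the bundle is isotopic to the family of curves $\eta^2=f(x)(\zeta)$ for some smooth $f:X\to\PP_3$. By \cite[Corollary 3]{Jo1}, the hypothesis gives $\mathcal M(\hat f_e)=\infty$ for $e\in\mathcal E$. By Theorem \ref{three}, $f$ has the Gromov-Oka property, and a holomorphic $f$ gives a holomorphic family.\epf

For higher degree we need two topological lemmas. The second uses a pigeonhole argument of Dunfield and Thurston \cite{DT}.

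\begin{lemm}\label{slide}
For each word $x$ in $e_3,\dots,e_N$ there is a self-homeomorphism $\varphi$ of $X$ such that, modulo the normal closure of $e_1$,
\[
\varphi_*(e_2)\equiv e_2x,\qquad\varphi_*(e_i)\equiv e_i\quad(i\neq2).
\]
The same holds for the other handles.
\end{lemm}

\pf{Proof} View $X$ as a surface $X^-$ of genus $g-1$ with a tube attached, such that $e_1$ is a meridian of the tube and $e_2$ runs through it once. Drag one foot of the tube around a loop in $X^-$ representing $x^{\pm1}$. Killing $e_1$ replaces the tube by an arc. On the resulting space, $\varphi$ is homotopic to the identity on $X^-$ and changes the arc by the loop.\epf

\begin{lemm}\label{trivial}
Let $\theta$ be a homomorphism from $\pi_1(X)$ to a group of order $q$, and let $g\geq kq(q+1)$. Then $\theta$ is trivial on a subsurface of genus $k$ with connected boundary.
\end{lemm}

\pf{Proof} Consider a subsurface of genus $q$ with connected boundary and standard generators $a_i,b_i$. Two of the products $a_1\cdots a_j$, $0\leq j\leq q$, have the same image. So $\theta$ kills some $a_{i+1}\cdots a_j$, which is a non-separating simple curve.

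Hence a subsurface of genus $q(q+1)$ has standard generators with $\theta(a_1)=\dots=\theta(a_{q+1})=1$. Two of $b_1,\dots,b_{q+1}$ have the same image, say $b_1$ and $b_2$. Lemma \ref{slide}, applied in this subsurface with $x=b_2^{-1}$, gives a handle on which $\theta$ is trivial. Take $k$ disjoint such subsurfaces and join the resulting handles by bands.\epf

\pf{Proof of Theorem \ref{annuli}(1)} Fix a homomorphism $\theta$ from $\pi=\pi_1(X)$ to the symmetric group $\mathcal S_n$, and put $\pi'=\ker\theta$. There are finitely many $\theta$, so it suffices to treat mappings with permutation monodromy $\theta$. By Lemma \ref{trivial}, $\theta$ is trivial on a subsurface $S$ of genus $n+1$ with connected boundary.

\smallskip\noindent
\emph{Step 1. The group $\pi'$ is generated by elements whose classes contain simple closed curves.} Choose standard generators with $e_1,e_2\in\pi'$. The elements in question generate a normal subgroup $\pi''$ of $\pi$ that contains $e_1$ and $e_2$. Let $x\in\pi'$ be a word in $e_3,\dots,e_N$. The element $\varphi_*(e_2)$ of Lemma \ref{slide} is simple and lies in $\pi'$, so $x\in\pi''$. Hence $\pi''=\pi'$. Since $\pi'$ is finitely generated, a finite set $\mathcal E_1$ of such elements generates it.

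\smallskip\noindent
\emph{Step 2. If $\rho:\pi\to\B_n$ lifts $\theta$ and kills the commutators of all handle pairs in $\pi'$, then $\rho(\pi')$ is abelian.} By Lemma \ref{pairs},
\begin{equation}\label{ab}
\begin{gathered}
\text{$\rho$ has abelian image on every subsurface with connected}\\
\text{boundary on which $\theta$ is trivial.}
\end{gathered}
\end{equation}
Abelian subgroups of $\B_n$ are free of rank at most $n-1$ \cite{BLM}. So on $S$ the homomorphism $\rho$ is given by $n-1$ classes in $H^1(S;\Z)$. Each class is a multiple of the intersection number with a non-separating simple curve. It therefore vanishes on a subsurface with connected boundary and genus smaller by one. Repeating this, we find a subsurface $S_2$ of genus two, with connected boundary, on which $\rho$ is trivial.

Choose standard generators such that $e_1,\dots,e_4$ generate $\pi_1(S_2)$. Any $x,y\in\rho(\pi')$ are images of words in $e_5,\dots,e_N$. Two applications of Lemma \ref{slide} give a homeomorphism $\varphi$ for which $\rho\circ\varphi_*$ maps $e_1,e_2,e_3,e_4$ to $1,x,1,y$. Then $\theta$ is trivial on $\varphi(S_2)$, and $x$ and $y$ commute by \eqref{ab}.

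\smallskip\noindent
\emph{Step 3. Reduction to finitely many curves.} The group $\B_n$ is linear \cite{Bi}, \cite{Kr}. So the conditions $\rho([a,b])=1$ of Step 2 are polynomial equations in the entries of the matrices $\rho(e_i)^{\pm1}$. By Hilbert's basis theorem, finitely many of them imply all the others. Let $\mathcal E_2$ be the corresponding finite set of commutators.

Suppose $h(f_*(e))=0$ for all $e\in\mathcal E_1\cup\mathcal E_2$. For $e\in\mathcal E_2$, the braid $f_*(e)$ is a commutator of pure braids, so its linking numbers vanish. By (E3) it is trivial. By Step 2, $f_*(\pi')$ is abelian, and by Step 1 and (E2) all its elements have entropy zero. Since $\pi'$ has finite index, $f$ is of entropy zero. By Lemma \ref{def} it has the Gromov-Oka property. The converse is \eqref{nec}.\epf

\section{Polynomials of degree four, and failure of the criterion by annuli}

For $u:Y'\to\C\setminus\{0,1\}$ and a closed curve $\gamma$ in $Y'$, let $\nu(u,\gamma)\in\Z^2$ be the pair of winding numbers of $u\circ\gamma$ about $0$ and $1$. Suppose $Y'$ is a punctured Riemann surface and $u$ is holomorphic. By Picard's theorem, a small positive loop about a puncture has
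\begin{equation}\label{wind}
\nu=(a,0),\quad(0,a)\quad\text{or}\quad(-a,-a),\qquad a\geq0.
\end{equation}
If $u$ is non-constant, each of the three types occurs with $a>0$. The argument for part (2) of the next lemma is adapted from \cite[Section 7]{Jo1}.

\begin{lemm}\label{mirror}
Let $F:X\to\PP_n$ be holomorphic for a structure of first kind, and let it have a non-constant ratio $u$ on $Y'$.

$(1)$ $F$ is not of entropy zero.

$(2)$ A mapping $f:X\to\PP_{n'}$ that has a ratio on $Y'$ homotopic to the complex conjugate $\bar u$ does not have the Gromov-Oka property.
\end{lemm}

\pf{Proof} (1) If $F$ were of entropy zero, then by (E1) so would be the pure $3$-braids formed by the three zeros that define $u$. Each of these has a power conjugate to some $\sigma_1^{2k}\Delta^{2\ell}$. So all vectors $\nu(u,\gamma)$ would lie on the three lines spanned by the vectors \eqref{wind}. But they form a group of rank two.

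(2) Otherwise there are holomorphic $u_k:Y'_k\to\C\setminus\{0,1\}$ homotopic to $\bar u$. By Montel's theorem a subsequence converges locally uniformly in the spherical metric. There are small positive loops $\gamma_0,\gamma_1$ about punctures with $\nu(u_k,\gamma_0)=(-a,0)$ and $\nu(u_k,\gamma_1)=(0,-b)$, where $a,b>0$. These vectors are independent, so the two image curves do not lie in one small disc on the sphere. Hence the limit is non-constant. By Hurwitz's theorem it omits $0,1,\infty$. It has winding vector $(-a,0)$ along $\gamma_0$, contrary to \eqref{wind}.\epf

\pf{Proof of Theorem \ref{four}} Every monic quartic whose zeros have mean zero can be written uniquely as
\begin{equation}\label{quartic}
\zeta^4-6x\zeta^2+4y\zeta+g_2-3x^2 .
\end{equation}
Define $g_3$ by $y^2=4x^3-g_2x-g_3$. The discriminant of \eqref{quartic} equals $256(g_2^3-27g_3^2)$. Multiplying the zeros by $\lambda$ multiplies $x,y,g_2,g_3$ by $\lambda^2,\lambda^3,\lambda^4,\lambda^6$, respectively.

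In particular, $W_\Lambda$ takes values in $\PP_4$. Identify $X$ with $(\mathbb R^2/\Z^2)\setminus\{0\}$. Up to isotopy, each structure of first kind is given by an orientation preserving real linear isomorphism $A:\mathbb R^2\to\C$. These form a connected set, and $W_{A\Z^2}\circ A$ depends continuously on $A$. So we obtain one universal homotopy class $W$.

As $z\to0$, the zeros of $W_\Lambda(z)$, multiplied by $z$, tend to the zeros of
\[
\xi^4-6\xi^2-8\xi-3=(\xi+1)^3(\xi-3).
\]
Hence $W_\Lambda$ has a non-constant ratio, and by Lemma \ref{mirror} it is not of entropy zero. By Lemmas \ref{suff} and \ref{def}, all mappings listed in the theorem have the Gromov-Oka property.

Conversely, let $f:X\to\PP_4$ have the property. By Theorem \ref{main} it is universal, or it is homotopic to a cable whose companion and patterns are iterated cables of universal mappings. In the latter case these have degree at most three, and those of degree three are defined on $X$ itself. By Lemma \ref{suff} and Theorem \ref{three} they are all of entropy zero. By Lemma \ref{entcable} so is $f$.

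Now let $f$ be universal. Represent it in the form \eqref{quartic} by holomorphic functions $x,y,g_2$ on $(\C/\Lambda)\setminus\{0\}$. The cubic $\zeta^3-\frac14g_2\zeta-\frac14g_3$ is the composition of $f$ with a holomorphic mapping $\PP_4\to\PP_3$, so it has the Gromov-Oka property. By Theorem \ref{three} and Lemma \ref{mirror} its ratios are constant. Hence its $j$-invariant is constant.

Let $\lambda$ be a twelfth root of $g_2^3-27g_3^2$. Its monodromy is abelian, and $H_1(X;\Z)=\Lambda$. So $\lambda$ is single valued on $\C\setminus\Lambda$, and $\lambda(z+\omega)=\chi(\omega)\lambda(z)$ for a character $\chi$ of $\Lambda$ of finite order. The functions $g_2/\lambda^4$ and $g_3/\lambda^6$ are constant. They are the invariants of a lattice $\Lambda'$, which is preserved by the values of $\chi$. Therefore
\[
(x/\lambda^2,\;y/\lambda^3)=(\wp_{\Lambda'}\circ\phi,\;\wp'_{\Lambda'}\circ\phi)
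\]
for a holomorphic $\phi:\C\setminus\Lambda\to(\C/\Lambda')\setminus\{0\}$ with $\phi(z+\omega)=\chi(\omega)\phi(z)$.

By Picard's theorem $\phi$ extends to a holomorphic mapping $\C/\ker\chi\to\C/\Lambda'$. So $\phi(z)=\alpha z+\beta$. If $\alpha=0$, the ratios of $f$ are constant and $f$ is of entropy zero. If $\alpha\neq0$, differentiating the functional equation gives $\chi=1$. Then $\phi:\C/\Lambda\to\C/\Lambda'$ is an unramified covering with $\phi^{-1}(0)\subset\{0\}$. Hence it is an isomorphism fixing $0$, and $f=\lambda\alpha^{-1}W_\Lambda$.\epf

\pf{Proof of Theorem \ref{annuli}(2)} We will raise the degree by forming a cable with a constant companion, with the given mapping as one pattern and all other patterns of degree one. We call this adding zeros.

\smallskip\noindent
\emph{Genus $0$ and $1$.} For $g=0$ put three of the punctures at $0,1,\infty$ and let $F(z)=\{0,1,z\}$. For $g=1$ put one puncture at $0$ and let $F$ be the restriction of $W_\Lambda$. In both cases $F$ is universal and has a non-constant ratio. By Lemma \ref{suff} and \eqref{nec}, its monodromies along simple closed curves have entropy zero. By (E1) the same holds for the complex conjugate $\bar F$, and by Lemma \ref{entcable} it persists after adding zeros. By Lemma \ref{mirror}(2) the resulting mappings do not have the Gromov-Oka property.

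\smallskip\noindent
\emph{Genus $g\geq2$.} Let $\pi=\pi_1(X)$, and let $R_0$ be the kernel of $\pi\to H_1(X;\Z/2)$. We claim that for each non-contractible simple closed curve $\gamma$, the least positive power of $\gamma$ in $R_0$ is non-zero in $H_1(R_0;\Z/2)$.

If $\gamma\notin R_0$, take a homomorphism $\pi\to\Z/4$ that is odd on $\gamma$. It maps $R_0$ to $2\Z/4\Z$ and is non-zero on $\gamma^2$. If $\gamma\in R_0$, then $\gamma$ bounds a compact subsurface. So it is conjugate to $([a_1,b_1]\cdots[a_k,b_k])^{\pm1}$, where the $a_i,b_i$ are part of a free basis. Map $a_1,b_1$ to the units $i,j$ of the quaternion group and the other basis elements to $1$. Then $R_0$ maps to $\{\pm1\}$, and $\gamma$ maps to $-1$. This proves the claim.

We now apply Theorem D of Malestein and Putman \cite{MP} to the free group $R_0$. It provides a normal subgroup $R\subset R_0$, of index a power of $2$, with the following property: $H_1(R;\mathbb Q)$ is not spanned by the powers lying in $R$ of the elements that are non-zero in $H_1(R_0;\Z/2)$. Hence there is a non-zero homomorphism $\lambda:R\to\Z$ that vanishes on $\gamma^k$ whenever $\gamma\in\pi$ represents a simple closed curve and $\gamma^k\in R$.

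The covering $Y^s$ corresponding to $R$ is the top of a tower of double coverings $Y^s\to\dots\to Y^0=X$. Each $Y^{i+1}$ equals $Z_{F_i}$ for $F_i=\{\pm\sqrt{u_i}\}$ and a suitable $u_i:Y^i\to\C^*$. Let $f^s:Y^s\to\PP_3$ have monodromy $e\mapsto(\sigma_1\sigma_2^{-1})^{\lambda(e)}$. For $i=s-1,\dots,0$ let $f^i$ be the cable with companion $F_i$ and pattern $f^{i+1}$.

The mapping $f^0$ has degree $n_0(X)=3\cdot2^s$. By Lemma \ref{entcable}, its monodromy along each simple closed curve has entropy zero. By the same lemma it is not of entropy zero, since $\sigma_1\sigma_2^{-1}$ is pseudo-Anosov and $\lambda\neq0$. Both properties persist after adding zeros. By Theorem \ref{main}, the resulting mappings do not have the Gromov-Oka property.\epf

\begin{thebibliography}{BLM}

\bibitem[Bi]{Bi} S.~Bigelow, \emph{Braid groups are linear}, J. Amer. Math. Soc. 14 (2001), 471--486.

\bibitem[BLM]{BLM} J.~Birman, A.~Lubotzky, J.~McCarthy, \emph{Abelian and solvable subgroups of the mapping class group}, Duke Math. J. 50 (1983), 1107--1120.

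\bibitem[CS]{CS} L.~Chen, N.~Salter, \emph{Holomorphic maps between configuration spaces of Riemann surfaces}, arXiv:2301.08333.

\bibitem[DT]{DT} N.~Dunfield, W.~Thurston, \emph{Finite covers of random 3-manifolds}, Invent. Math. 166 (2006), 457--521.

\bibitem[FLP]{FLP} A.~Fathi, F.~Laudenbach, V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem[Fo]{Fo} O.~Forster, \emph{Lectures on Riemann surfaces}, Springer, 1981.

\bibitem[GW]{GW} J.~Gonz\'alez-Meneses, B.~Wiest, \emph{On the structure of the centralizer of a braid}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 729--757.

\bibitem[GR]{GR} H.~Grauert, R.~Remmert, \emph{Coherent analytic sheaves}, Springer, 1984.

\bibitem[G]{G} M.~Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. 2 (1989), 851--897.

\bibitem[HS]{HS} P.~Huxford, J.~Schillewaert, \emph{Braid groups, elliptic curves, and resolving the quartic}, arXiv:2309.12999.

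\bibitem[I]{I} N.~V.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[Jo1]{Jo1} B.~J\"oricke, \emph{Gromov's Oka principle, fiber bundles and the conformal module}, arXiv:2105.13938.

\bibitem[Jo2]{Jo2} B.~J\"oricke, \emph{Braids, conformal module and entropy}, arXiv:1412.7000.

\bibitem[Ke]{Ke} S.~Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983), 235--265.

\bibitem[Kr]{Kr} D.~Krammer, \emph{Braid groups are linear}, Ann. of Math. 155 (2002), 131--156.

\bibitem[LP]{LP} A.~Landesman, B.~Poonen, \emph{Obstructions to applying the Baker--Bilu method for determining integral points on curves}, preprint.

\bibitem[MP]{MP} J.~Malestein, A.~Putman, \emph{Simple closed curves, finite covers of surfaces, and power subgroups of ${\rm Out}(F_n)$}, Duke Math. J. 168 (2019); arXiv:1708.06486.

\bibitem[Ma]{Ma} J.~Mangahas, \emph{A recipe for short-word pseudo-Anosovs}, Amer. J. Math. 135 (2013); arXiv:1008.2217.

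\end{thebibliography}

\end{document}
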